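\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Two lattice point conjectures]{Lattice points versus volume: conjectures of Betke--Henk--Wills and of Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, in every dimension, the sharp lower bound on the number of interior lattice points of a convex body in terms of its volume and its successive minima that is known as a conjecture of Betke, Henk and Wills. We also determine the equality case. The proof compares volume and lattice points on cells obtained by rounding homogeneous coordinates. The same cells give a sharp upper bound for real right-angled simplices, from which we deduce Yau's number-theoretic conjecture and his geometric conjecture on weighted homogeneous singularities.
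\end{abstract}

\maketitle

\section{Introduction}

How far can the number of lattice points of a convex body be from its volume? For large bodies the two quantities nearly agree, and one would like to control their ratio by the usual functionals of the Geometry of Numbers. Throughout, a \emph{convex body} $K\subset\R^d$ is a compact convex set with non-empty interior, and $\G(X)=\#(X\cap\Z^d)$ for $X\subset\R^d$. The \emph{successive minima} of $K$ are
\[
 \lambda_i=\min\Bigl\{\lambda>0:\dim\Bigl(\tfrac{\lambda}{2}(K-K)\cap\Z^d\Bigr)\ge i\Bigr\},\qquad 1\le i\le d.
\]
Betke, Henk and Wills \cite{BHW} proposed in 1993 to bound $\G(K)/\vol(K)$ in terms of these numbers. For arbitrary convex bodies their conjecture takes the following form, see \cite[Conjecture 2]{FL} and \cite[Conjecture 5.3]{AH}.

\begin{conjecture}\label{conj:bhw}
Every convex body $K\subset\R^d$ satisfies
\begin{equation}\label{eq:upper}
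 \G(K)\le\vol(K)\prod_{i=1}^d\Bigl(1+\frac{i\lambda_i}{2}\Bigr),
\end{equation}
and, provided $\lambda_d\le 2/d$,
\begin{equation}\label{eq:lower}
 \G(\inte K)\ge\vol(K)\prod_{i=1}^d\Bigl(1-\frac{i\lambda_i}{2}\Bigr).
\end{equation}
\end{conjecture}

Let $e_1,\dots,e_d$ be the unit vectors, $\one$ their sum, and $T_d=\conv\{0,e_1,\dots,e_d\}$. For an integer $m\ge d$ the simplex $mT_d$ has $\lambda_1=\dots=\lambda_d=2/m$. It contains $\binom{m+d}{d}$ lattice points, of which $\binom{m-1}{d}$ are interior, and so it attains both bounds.

Freyer and Lucas \cite{FL} reduced the problem to anti-blocking bodies and proved both inequalities with $d\lambda_i$ in place of $i\lambda_i$. They also obtained \eqref{eq:upper} in the plane and \eqref{eq:lower} for lattice polygons. Very recently, Wang and Xue \cite{WX} gave new estimates in both directions and settled the planar case of \eqref{eq:lower}. Our main purpose is to prove \eqref{eq:lower} in all dimensions. The argument gives \eqref{eq:upper} as well, but in view of \cite[Theorem 1.1]{WX} we claim no priority for that half.

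Our starting point is an idea of Berg and Henk \cite{BH}. To count the lattice points of a centered simplex, they round all but one of the barycentric coordinates to a grid. This divides the simplex into cubical cells, on each of which differences of points are short, and the pigeonhole principle produces a sharp binomial bound. We round the homogeneous coordinates of the rays in the positive orthant instead. The grid is adapted to the body, and the pigeonhole principle is replaced by an integration over the cells.

We order $\R^d$ coordinatewise and call a finite non-empty set $D\subset\Z^d_{>0}$ a \emph{staircase} if $y\in D$, $z\in\Z^d_{>0}$ and $z\le y$ imply $z\in D$. Let
\[
 D_i=\{y\in D: y+e_i\notin D\},\qquad C_i=\{w\in[0,1]^d: w_i=0\}.
\]
The cells are the cubes $y-C_i$ with $y\in D_i$. Integrals over $C_i$ refer to the $(d-1)$-dimensional Lebesgue measure, which has total mass one.

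\begin{proposition}\label{prop:cells}
Let $D$ be a staircase, and let $\varphi\colon\R^d_{\ge0}\to\R$ be continuous, positively homogeneous of degree one, and positive outside the origin. Then
\[
 \vol\{x\in\R^d_{\ge0}:\varphi(x)\le1\}=\frac1d\sum_{i=1}^d\sum_{y\in D_i}y_i\int_{C_i}\frac{\dd w}{\varphi(y-w)^d},
\]
and $\sum_{y\in D_i}y_i=\#D$ for every $i$.
\end{proposition}

Attaching unit cubes to lattice points is of course classical, see, e.g., \cite{BD}. The point of Proposition \ref{prop:cells} is that the rounding error $w$ is averaged exactly and need not be replaced by its worst value. The average that appears is
\[
 \Phi_d(t)=\int_{[0,1]^d}\frac{\dd w}{(1-\ip{t}{w})^{d+1}},
\]
defined for all $t\in\R^d$ whose positive entries have sum less than one. Two sets are called \emph{unimodularly equivalent} if an affine automorphism of $\Z^d$ maps one onto the other.

\begin{theorem}\label{thm:bhw}
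Let $K\subset\R^d$ be a convex body and $t=\frac12(\lambda_1,\dots,\lambda_d)$. Then $\G(K)\le\vol(K)/\Phi_d(-t)$, and if $\lambda_1+\dots+\lambda_d<2$, then
\begin{equation}\label{eq:strong}
 \G(\inte K)\ge\frac{\vol(K)}{\Phi_d(t)}.
\end{equation}
These bounds imply Conjecture \ref{conj:bhw}. For $\lambda_d<2/d$, equality holds in \eqref{eq:lower} exactly when $K$ is unimodularly equivalent to $mT_d$ for an integer $m>d$.
\end{theorem}

For $o$-symmetric bodies, the original conjecture \cite[Conjecture 2.2]{BHW} predicts a lower bound on $\G(K)$ with $\lambda_i$ in place of $i\lambda_i$. That version fails in every dimension $d\ge4$, see Remark \ref{rem:symmetric}.

Proposition \ref{prop:cells} also applies to a question from singularity theory. For positive reals $a_1,\dots,a_d$ let
\[
 P(a)=\#\Bigl\{y\in\Z^d_{>0}:\frac{y_1}{a_1}+\dots+\frac{y_d}{a_d}\le1\Bigr\},
\]
and put $p(x)=(x-1)^d-x(x-1)\cdots(x-d+1)$. The next two statements are known as Yau's number-theoretic and geometric conjectures, see \cite{CLYZ,LLYZ}.

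\begin{conjecture}[Yau]\label{conj:yau}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] If $a_1\ge\dots\ge a_d>1$ and $P(a)>0$, then
\[
 d!\,P(a)\le(a_1-1)\cdots(a_d-1)-p(a_d),
\]
with equality if and only if $a_1=\dots=a_d\in\Z$.
\item[(ii)] Let $f$ be a weighted homogeneous polynomial with an isolated singularity at $0\in\C^d$, of Milnor number $\mu$, geometric genus $p_g$ and multiplicity $\nu$. Then
\[
 d!\,p_g\le\mu-p(\nu),
\]
with equality if and only if $f$ is homogeneous after a biholomorphic change of coordinates.
\end{enumerate}
\end{conjecture}

The case $d=3$ is due to Xu and Yau \cite{XY1,XY2}. Further small dimensions have been treated one at a time, see \cite{LY,CLYZ,LLYZ,LYZ,YYZ} for results with $4\le d\le7$. For general $d$, Yau and Zhang \cite{YZh} proved the Durfee-type inequality $d!\,p_g\le\mu$, and Yau and Zuo \cite{YZu} dealt with the case $p_g=0$. To our knowledge, both parts have remained open in general.

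\begin{theorem}\label{thm:yau}
Let $d\ge1$, let $a_1,\dots,a_d>0$ with $P(a)>0$, and let $\eta$ be the harmonic mean of the $a_i$. Then
\begin{equation}\label{eq:simplex}
 P(a)\le\frac{a_1\cdots a_d}{\eta^d}\binom{\eta}{d}.
\end{equation}
Moreover, both parts of Conjecture \ref{conj:yau} hold for all $d\ge4$.
\end{theorem}

Section \ref{sec:cells} contains the proof of Proposition \ref{prop:cells} and the facts on $\Phi_d$ that we need. In Section \ref{sec:bhw} we combine them with the reduction of Freyer and Lucas to obtain Theorem \ref{thm:bhw}. Theorem \ref{thm:yau} is proved in Section \ref{sec:yau}, where the passage to singularities uses results of Saito, Milnor and Orlik, and Merle and Teissier.

\section{The Proof of Proposition \ref{prop:cells}}\label{sec:cells}

\begin{proof}[Proof of Proposition \ref{prop:cells}]
For fixed $i$, the staircase $D$ is the disjoint union of the columns $\{y-ke_i:0\le k<y_i\}$, $y\in D_i$. This gives the second assertion.

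For the first, let $x\in\R^d_{>0}$ be such that $x_i/x_j$ is irrational whenever $i\ne j$. This excludes only a null set. For each $r>0$, at most one coordinate of $rx$ is an integer. Hence, as $r$ grows, the coordinatewise rounded point $\lceil rx\rceil$ runs through an infinite lattice path that starts at $\one$ and whose steps are unit vectors. The path steps from $y$ to $y+e_i$ if and only if the ray through $x$ meets $y-C_i$. As $D$ is a staircase, the path starts in $D$, leaves $D$, and never returns. So the ray meets $y-C_i$ for exactly one pair $(i,y)$ with $y\in D_i$.

Thus the cones over the cells partition the orthant up to a null set. On the cone over $y-C_i$ we write $x=r(y-w)$ with $r>0$ and $w\in C_i$. The volume element is $y_ir^{d-1}\dd r\dd w$, and $\varphi(x)\le1$ means $r\le1/\varphi(y-w)$. Integrating over $r$ gives the formula.
\end{proof}

Let $t^{(i)}\in\R^{d-1}$ arise from $t$ by deleting the $i$th entry, and let $\Phi_0=1$. Note that $\Phi_{d-1}(t^{(i)})=\int_{C_i}(1-\ip{t}{w})^{-d}\dd w$.

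\begin{lemma}\label{lem:phi}
For all $t$ in the domain of $\Phi_d$,
\begin{align}
 \Phi_d(t)&=\frac1d\sum_{i=1}^d\int_{C_i}\frac{\dd w}{(1-t_i-\ip{t}{w})^d},\label{eq:facets}\\
 \Phi_d(t)&=\frac{1}{d\,(1-t_1-\dots-t_d)}\sum_{i=1}^d\Phi_{d-1}(t^{(i)}).\label{eq:recursion}
\end{align}
In particular, $\Phi_d(x\one)=\prod_{j=1}^d(1-jx)^{-1}$ for $x<1/d$.
\end{lemma}

\begin{proof}
For $\alpha,\beta>0$, differentiating $r^d((1-r)\alpha+r\beta)^{-d}$ shows that
\[
 \int_0^1\frac{r^{d-1}\dd r}{((1-r)\alpha+r\beta)^{d+1}}=\frac{1}{d\,\alpha\,\beta^d}.
\]
Dissect $[0,1]^d$ into $d$ pyramids of height one with a common apex, and apply this with $\alpha$ and $\beta$ the values of $1-\ip{t}{\cdot}$ at the apex and at a point of the base. The apex $0$ with bases $e_i+C_i$ gives \eqref{eq:facets}. The apex $\one$ with bases $C_i$ gives \eqref{eq:recursion}, and the last claim follows from \eqref{eq:recursion} by induction.
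\end{proof}

\begin{lemma}\label{lem:product}
Let $0\le t_1\le\dots\le t_d$.
\begin{enumerate}
\item[(a)] If $t_d<1/d$, then $\Phi_d(t)\prod_{j=1}^d(1-jt_j)\le1$, with equality only if $t_1=\dots=t_d$.
\item[(b)] $\Phi_d(-t)\prod_{j=1}^d(1+jt_j)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) let $\tau=t$ and read $\preceq$ as $\le$. In case (b) let $\tau=-t$ and read $\preceq$ as $\ge$. Put
\[
 s_k=\sum_{i=1}^k\tau_i,\qquad r_k=\frac{1-k\tau_k}{1-(k-1)\tau_k},\qquad U_k=\sum_{i=1}^k(1-i\tau_i)\prod_{j=i+1}^kr_j.
\]
Numerator and denominator of $r_k$ are positive, and $(k-1)r_k<k$ because $k(1-(k-1)\tau_k)-(k-1)(1-k\tau_k)=1$.

We first show $U_k\preceq k(1-s_k)$ by induction on $k$. For $k=1$ the two sides agree. For $k\ge2$ let $\delta=(k-1)\tau_k-s_{k-1}$. The ordering of the $t_i$ gives $0\preceq\delta$, and so
\begin{align*}
 U_k=r_kU_{k-1}+1-k\tau_k
 &\preceq(k-1)r_k\bigl(1-(k-1)\tau_k+\delta\bigr)+1-k\tau_k\\
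 &=k(1-k\tau_k)+(k-1)r_k\delta\\
 &\preceq k(1-k\tau_k+\delta)=k(1-s_k).
\end{align*}
The last inequality is strict unless $t_1=\dots=t_k$.

Now we use induction on $d$, the case $d=0$ being trivial. Applied to $t^{(i)}$, the induction hypothesis reads
\[
 \Phi_{d-1}(\tau^{(i)})\preceq\prod_{j<i}(1-j\tau_j)^{-1}\prod_{j>i}(1-(j-1)\tau_j)^{-1}.
\]
Together with \eqref{eq:recursion} this yields
\[
 \Phi_d(\tau)\prod_{j=1}^d(1-j\tau_j)\preceq\frac{U_d}{d(1-s_d)}\preceq1,
\]
where the second inequality is strict unless all $t_i$ coincide.
\end{proof}

\section{The Proof of Theorem \ref{thm:bhw}}\label{sec:bhw}

A convex body $A\subset\R^d_{\ge0}$ is \emph{anti-blocking} if $x\in A$ and $0\le z\le x$ imply $z\in A$. We pass to such a body by Blaschke shaking. Let $B$ be the orthogonal projection of a convex body $L$ onto $e_j^\perp$, and write
\begin{equation}\label{eq:chords}
 L=\{x+re_j:x\in B,\ g(x)\le r\le g(x)+\ell(x)\}.
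\end{equation}
Here $g$ is convex and $g+\ell$ is concave. Hence the chord length $\ell$ is concave, and
\[
 \mathrm{sh}_j(L)=\{x+re_j:x\in B,\ 0\le r\le\ell(x)\}
\]
is a convex body that contains $B$.

Let $t_i=\lambda_i/2$, and choose linearly independent $v_i\in t_i(K-K)\cap\Z^d$. After a unimodular transformation we may assume $v_i\in\lin\{e_1,\dots,e_i\}$ for all $i$. Put
\[
 K_0=K,\qquad K_j=\mathrm{sh}_j(K_{j-1})\quad(1\le j\le d),\qquad A=K_d.
\]
The following reduction is due to Freyer and Lucas. We include its proof because the equality case depends on it.

\begin{lemma}[cf.\ \cite{FL}]\label{lem:shake}
For $1\le j\le d$ we have
\[
 \vol(K_j)=\vol(K),\qquad \G(\inte K_j)\le\G(\inte K_{j-1}),\qquad \G(K_j)\ge\G(K_{j-1}).
\]
The body $A$ is anti-blocking and contains $e_i/t_i$ for all $i$.
\end{lemma}

\begin{proof}
Shaking preserves volume by Fubini's theorem. In the notation of \eqref{eq:chords}, the interiors of $L$ and of $\mathrm{sh}_j(L)$ consist of the open chords over the relative interior of $B$. Among open intervals of length $\ell$, the interval $(0,\ell)$ contains the fewest integers. Among closed ones, $[0,\ell]$ contains the most. Summing over the lattice lines parallel to $e_j$ gives the two inequalities.

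The body $K_i$ lies in $\{x_i\ge0\}$, and with a point $x$ it contains $x-re_i$ for $0\le r\le x_i$. For a body with this property, chords parallel to $e_j$, $j\ne i$, do not get shorter as $x_i$ decreases to zero. So the property survives the later shakings, and $A$ is anti-blocking.

Finally, $K$ contains a translate of the segment $[0,v_i/t_i]$, and $K_{i-1}$ contains the projection of this translate along $e_1,\dots,e_{i-1}$. The $i$th coordinate of $v_i$ is a non-zero integer, so the projected segment is parallel to $e_i$ and has length at least $1/t_i$. Every shaking preserves the existence of such a segment. As $A$ is anti-blocking, $e_i/t_i\in A$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bhw}]
For $x\ge0$ let $\varphi(x)=\min\{r\ge0:x\in rA\}$. By Lemma \ref{lem:shake}, $\varphi$ is sublinear and monotone, and $\varphi(x)\le\ip{t}{x}$. In particular it is continuous, and $\inte A=\{x\in\R^d_{>0}:\varphi(x)<1\}$.

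Assume $t_1+\dots+t_d<1$. Then $\varphi(\one)<1$, so $D=\inte A\cap\Z^d$ is a staircase. For $y\in D_i$ and $w\in C_i$ we have
\begin{equation}\label{eq:cell}
 1\le\varphi(y+e_i)\le\varphi(y-w)+\varphi(e_i+w)\le\varphi(y-w)+t_i+\ip{t}{w}.
\end{equation}
Proposition \ref{prop:cells} and \eqref{eq:facets} therefore give
\begin{equation}\label{eq:main}
 \vol(A)\le\frac{\#D}{d}\sum_{i=1}^d\int_{C_i}\frac{\dd w}{(1-t_i-\ip{t}{w})^d}=\G(\inte A)\,\Phi_d(t).
\end{equation}
By Lemma \ref{lem:shake} this proves \eqref{eq:strong}. For $\lambda_d<2/d$, Lemma \ref{lem:product}(a) turns \eqref{eq:strong} into \eqref{eq:lower}. For $\lambda_d=2/d$ the right-hand side of \eqref{eq:lower} vanishes.

For the upper bound, with no assumption on $t$, take the staircase $D=(A\cap\Z^d)+\one$. For $y\in D_i$ and $w\in C_i$ put $w'=\one-e_i-w\in C_i$. Then
\[
 \varphi(y-w)\le\varphi(y-\one)+\varphi(e_i+w')\le1+t_i+\ip{t}{w'}.
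\]
Since $w\mapsto w'$ preserves measure, we get $\vol(A)\ge\G(A)\Phi_d(-t)$ in the same way. Lemma \ref{lem:shake} transfers this to $K$, and Lemma \ref{lem:product}(b) gives \eqref{eq:upper}.

It remains to treat equality in \eqref{eq:lower} for $\lambda_d<2/d$. We saw in the introduction that $mT_d$ gives equality. Conversely, assume equality. By Lemma \ref{lem:product}(a), $t=\frac1m\one$ for a real number $m>d$. Moreover, all the numbers $\G(\inte K_j)$ coincide, and \eqref{eq:main} is an equality. By continuity, so is \eqref{eq:cell} for all $y\in D_i$ and $w\in C_i$, where again $D=\inte A\cap\Z^d$.

Fix $y\in D_1$, and take $z=y+e_1$ and $w=\one-e_1$. Then $\varphi(z)=1$ and $\varphi(z)-\varphi(z-\one)=d/m$. As $z$ is an interior point of the orthant, there is $u\in\R^d$ with $\ip{u}{z}=\varphi(z)$ and $\ip{u}{x}\le\varphi(x)$ for all $x\ge0$. We obtain
\[
 u_j\le\varphi(e_j)\le\frac1m\quad(1\le j\le d),\qquad \ip{u}{\one}\ge\varphi(z)-\varphi(z-\one)=\frac dm.
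\]
Hence $u=t$, and so $\varphi=\ip{t}{\cdot}$. Thus $A=mT_d$, and $m=z_1+\dots+z_d$ is an integer.

We now undo the shakings one by one. Suppose that $K_j$ is unimodularly equivalent to $mT_d$, and write $L=K_{j-1}$ as in \eqref{eq:chords}. Then $B$ is a facet of $K_j$. The vertices of $K_j$ lie in one residue class modulo $m\Z^d$, and $K_j$ contains no other point of this class. The projection onto $B$ of the vertex opposite to $B$ lies in the same class, so it is a vertex of $B$. It follows that $\ell$ is $m$ times a barycentric coordinate of $B$. In particular, $\ell$ is affine and integral at lattice points. Then $g$ is both convex and concave, hence affine.

An open interval of integral length $\ell\ge1$ contains $\ell$ integers, unless its endpoints are integers. Therefore $\G(\inte K_{j-1})=\G(\inte K_j)$ forces $g$ to be integral at all lattice points in the relative interior of $B$. Since $m\ge d+1$, these points affinely generate $\Z^d\cap e_j^\perp$. So $g$ has integer coefficients, and $K_{j-1}$ is unimodularly equivalent to $K_j$. After $d$ steps we arrive at $K$.
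\end{proof}

\begin{remark}\label{rem:symmetric}
The inequality $\G(K)\ge\vol(K)\prod_{i=1}^d(1-\lambda_i/2)$, conjectured in \cite{BHW} for $K=-K$, is false for $d\ge4$. Consider
\[
 Q=\{x\in\R^d:|x_i|+|x_j|\le2\text{ for all }i\ne j\},
\]
which for $d=4$ is the $24$-cell. It contains $[-1,1]^d$ and the $2d$ pyramids over the facets of this cube with apices $\pm2e_i$. Hence $\vol(Q)\ge2^{d+1}$. For $1/2\le\rho<1$ the lattice points of $\rho Q$ are $0,\pm e_1,\dots,\pm e_d$, and all its successive minima equal $1/(2\rho)$. Letting $\rho\to1$, the inequality would give $2d+1\ge2(3/2)^d$, which fails for every $d\ge4$.
\end{remark}

\section{The Proof of Theorem \ref{thm:yau}}\label{sec:yau}

A polynomial is \emph{weighted homogeneous of type} $a=(a_1,\dots,a_d)$, where the $a_i$ are positive rationals, if the exponent vector $k$ of each of its monomials satisfies $\sum_ik_i/a_i=1$. The following classical facts connect the two parts of Conjecture \ref{conj:yau}.

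\begin{theorem}[Saito \cite{Sa}, Milnor--Orlik \cite{MO}, Merle--Teissier \cite{MT}]\label{thm:classical}
Let $f$ be a weighted homogeneous polynomial with an isolated singularity at $0\in\C^d$, $d\ge3$. After a biholomorphic change of coordinates, $f$ is weighted homogeneous of a type $a$ with $a_1\ge\dots\ge a_d\ge2$, and then $\mu=\prod_{i=1}^d(a_i-1)$ and $p_g=P(a)$.
\end{theorem}

In this section we write
\[
 t_i=\frac1{a_i},\qquad s=\sum_{i=1}^dt_i,\qquad M=\prod_{i=1}^d(a_i-1),\qquad h_d(x)=\prod_{j=1}^{d-1}\Bigl(1-\frac{jx}{d}\Bigr).
\]
Thus $\eta=d/s$, and the conditions $P(a)>0$, $s\le1$ and $\eta\ge d$ are equivalent. The first lemma is \eqref{eq:simplex} in this notation.

\begin{lemma}\label{lem:simplex}
If $s\le1$, then $d!\,P(a)\le a_1\cdots a_d\,h_d(s)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:cells} to $\varphi=\ip{t}{\cdot}$ and to the staircase $D$ counted by $P(a)$. For $y\in D_i$ and $w\in C_i$ we have $0<\varphi(y-w)\le1-\ip{t}{w}$. Hence
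\[
 \frac{a_1\cdots a_d}{d!}\ge P(a)\cdot\frac1d\sum_{i=1}^d\Phi_{d-1}(t^{(i)}).
\]
The average on the right is a convex and symmetric function on the set of all $t\in\R^d_{>0}$ with coordinate sum $s$. It is therefore smallest at $\frac sd\one$, where it equals $1/h_d(s)$ by Lemma \ref{lem:phi}.
\end{proof}

Next we prove a strengthening of Yau's bound for $a_d\ge2$, in which the smallest $a_i$ is replaced by the harmonic mean.

\begin{lemma}\label{lem:harmonic}
Let $d\ge4$, $a_1,\dots,a_d\ge2$ and $s\le1$. Then $M-d!\,P(a)\ge p(\eta)$, and the inequality is strict unless $a_1=\dots=a_d$.
\end{lemma}

\begin{proof}
Comparing factor by factor gives $h_d(x+x')\le h_d(x)h_d(x')$ for $x,x'\ge0$ with $x+x'\le1$. Keeping only the last three factors of $h_d$, we also get
\begin{equation}\label{eq:h}
 h_d(x)\le h_4(x)=1-x-\frac{x}{32}(16-22x+3x^2)<1-x\qquad\text{for }0<x\le\tfrac34.
\end{equation}
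By Lemma \ref{lem:simplex},
\[
 M-d!\,P(a)\ge F(t):=\frac{\prod_{k=1}^d(1-t_k)-h_d(s)}{t_1\cdots t_d},
\]
and $F(\frac sd\one)=p(\eta)$.

Suppose $t\ne\frac sd\one$, and choose $i,j$ with $t_i<s/d<t_j$. Then $\sigma=t_i+t_j\le\frac14+\frac12$. With $R=\prod_{k\ne i,j}(1-t_k)$ we have
\[
 F(t)=\Bigl(R+\frac{(1-\sigma)R-h_d(s)}{t_it_j}\Bigr)\prod_{k\ne i,j}\frac1{t_k},
\]
and \eqref{eq:h} shows that
\[
 h_d(s)\le h_d(\sigma)\prod_{k\ne i,j}h_d(t_k)<(1-\sigma)R.
\]
Replace $(t_i,t_j)$ by $(s/d,\sigma-s/d)$. This keeps $\sigma$ and $s$ fixed, keeps all entries in $(0,\frac12]$, and strictly increases $t_it_j$. So it strictly decreases $F$. After finitely many such steps we reach $\frac sd\one$.
\end{proof}

\begin{lemma}\label{lem:p}
Let $d\ge4$ and $\eta\ge d$. Then $p(x)<p(\eta)$ for $1\le x<\eta$.
\end{lemma}

\begin{proof}
For $x\ge d-1$, Maclaurin's inequality for the numbers $x,x-1,\dots,x-d+1$ gives
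\[
 p'(x)\ge d(x-1)^{d-1}-d\Bigl(x-\frac{d-1}{2}\Bigr)^{d-1}>0.
\]
So it suffices to show $p(x)\le p(d-1)$ for $1\le x\le d-1$. If $k\le x\le k+1$ with an integer $1\le k\le d-2$, then
\[
 |x(x-1)\cdots(x-d+2)|\le(k+1)!\,(d-2-k)!\le(d-1)!,
\]
and $(d-1)!\le(d/2)^{d-1}\le(d-2)^{d-1}$. Consequently,
\[
 p(x)\le(x-1)(d-2)^{d-1}+(d-1-x)(d-2)^{d-1}=(d-2)^d=p(d-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:yau}]
Inequality \eqref{eq:simplex} is Lemma \ref{lem:simplex}. From now on let $d\ge4$.

We start with part (i) of Conjecture \ref{conj:yau} and first assume $a_d\ge2$. Since $a_d\le\eta$, Lemmas \ref{lem:harmonic} and \ref{lem:p} give $M-d!\,P(a)\ge p(\eta)\ge p(a_d)$. Equality requires $a_1=\dots=a_d\ge d$. In that case the inequality reads $\binom{\lfloor a_d\rfloor}{d}\le\binom{a_d}{d}$, which is an equality exactly for $a_d\in\Z$.

Now let $1<a_d<2$, and put
\[
 \theta=1-t_d<\tfrac12,\qquad s'=s-t_d\le\theta,\qquad M'=\prod_{i<d}(a_i-1).
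\]
Every point counted by $P(a)$ has last coordinate $1$, so $P(a)=P(\theta a_1,\dots,\theta a_{d-1})$. The last factor of $h_{d-1}$ shows that
\[
 h_{d-1}(s'/\theta)\le1-\frac{s'}{2\theta}\le1-s'\le\prod_{i<d}(1-t_i).
\]
Hence Lemma \ref{lem:simplex} in dimension $d-1$ yields $(d-1)!\,P(a)\le\theta^{d-1}M'$. As $M=M'\theta/(1-\theta)$, we obtain
\[
 d!\,P(a)\le d\,\theta^{d-2}(1-\theta)M\le d\,2^{1-d}M\le\tfrac12M.
\]
For $i<d$ we have $a_i-1\ge a_i/2$. Since $s'\le\frac12$, the inequality of arithmetic and geometric means gives $M'\ge(d-1)^{d-1}\ge9(d-2)!$. Therefore
\[
 M-d!\,P(a)\ge\tfrac92(d-2)!\,(a_d-1)>\bigl(1+2(d-2)!\bigr)(a_d-1)\ge p(a_d),
\]
where the last step uses $(a_d-1)^{d-1}\le1$ and $a_d\prod_{j=2}^{d-1}(j-a_d)\le2(d-2)!$. This completes (i).

For part (ii), choose coordinates $z_1,\dots,z_d$ as in Theorem \ref{thm:classical}, so that $t_1\le\dots\le t_d\le\frac12$. We need the known inequality $\nu\le\eta$, and include its short proof. Fix $1\le k\le d$. The critical point of $f$ is isolated, so at least $k$ of the derivatives $\partial f/\partial z_j$ do not vanish identically on the subspace of the last $k$ coordinates. One of them has index $j\ge k$. It contains a monomial in the last $k$ variables, and this monomial has degree at least $\nu-1$ and weighted degree $1-t_j$. Thus
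\[
 1-t_k\ge1-t_j\ge(\nu-1)\,t_{d-k+1}.
\]
Summing over $k$ gives $d-s\ge(\nu-1)s$, that is, $\nu\le\eta$.

If $p_g>0$, then Lemmas \ref{lem:harmonic} and \ref{lem:p} give $\mu-d!\,p_g\ge p(\eta)\ge p(\nu)$. If $p_g=0$, then $\nu\le\eta<d$, and so $p(\nu)=(\nu-1)^d$. The function $\log(1/x-1)$ is strictly convex on $(0,\frac12]$, and Jensen's inequality gives $\mu\ge(\eta-1)^d\ge p(\nu)$. In both cases equality forces $a_1=\dots=a_d$, which means that $f$ is homogeneous. Conversely, a homogeneous $f$ has $\mu=(\nu-1)^d$ and $p_g=\binom{\nu}{d}$, and so it gives equality.
\end{proof}

\end{document}
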